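\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{Detection of weak time-reversal symmetry breaking from a single spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how weak a violation of time-reversal symmetry can be detected from the eigenvalues of one large Hamiltonian. The Hamiltonian is $S+\ii A$, where $S$ is an $n\times n$ matrix from the \textit{Gaussian orthogonal ensemble} with entries of order one, and $A$ is an arbitrary real antisymmetric matrix. We show that the detection boundary lies where the Frobenius norm of $A$ is of order one. On this boundary, the null and alternative laws of the spectrum are mutually contiguous, the smallest level spacings are asymptotically sufficient, and the limiting experiment is that of a thinned Poisson process. We obtain the asymptotic power envelope over all tests, and an explicit test that attains it. The analysis rests on an exact expression for the likelihood ratio, derived from the \textit{Harish-Chandra/Itzykson-Zuber (HCIZ) integral}, as a signed sum over matchings of the eigenvalues.
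\end{abstract}

\textsc{Key words}: time-reversal invariance, GOE--GUE crossover, level repulsion, smallest gaps, contiguity, power envelope, Harish-Chandra/Itzykson-Zuber integral.

\section{Introduction}

The energy levels of a complex quantum system are commonly modeled by the Gaussian orthogonal ensemble (GOE) if the system is invariant under time reversal, and by the unitary ensemble if it is not (Dyson, 1962). Wigner (1967) suggested that the difference between the two patterns of level repulsion might serve as a test of the symmetry. The effect of a small violation on the spacings was studied by Rosenzweig et al (1968), and Pandey and Mehta (1983) solved the model in which the violation is a Gaussian matrix. French et al (1985) used level fluctuations to bound the violation in nuclei. Weidenm\"uller and Mitchell (2009) review the subject.

This literature computes the response of particular statistics. It leaves open how weak a violation \textit{any} test can detect, and which test is best. To our knowledge, no bound valid for all tests has been obtained, even for Gaussian violations. This paper answers both questions, for violations of arbitrary rank and shape.

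Let us describe the results. We observe the eigenvalues $\lambda_1<\dots<\lambda_n$ of $S+\ii A$, where $S$ is real symmetric with density proportional to $\exp(-\tr S^2/2)$, and $A$ is real antisymmetric. The null hypothesis is $A=0$. Write $\Vert A\Vert$ for the Frobenius norm, and put
\[
u_i=n(\lambda_{i+1}-\lambda_i),\qquad F_A(u)=\Pr\left(2|g'A\tilde g|\le u\right),
\]
where $g$ and $\tilde g$ are independent standard Gaussian vectors in $\mathbb R^n$. A typical $u_i$ is of order $\sqrt n$, and the smallest ones are of order one. We prove that, uniformly over bounded $\Vert A\Vert$, the likelihood ratio of the whole spectrum is approximated in $L^1$ by
\begin{equation}\label{main}
\tilde L(A;\lambda)=e^{\Vert A\Vert^2/2}\prod_{i=1}^{n-1}F_A(u_i).
\end{equation}
It follows that no test has non-trivial power when $\Vert A\Vert\to0$, and that no test is consistent when $\Vert A\Vert$ stays bounded. If $\Vert A\Vert^2\to\tau\in(0,\infty)$, the least possible sum of the two error probabilities lies asymptotically between $e^{-\tau/2}$ and $e^{-\tau/240}$. We find its exact limit, which depends on the singular values of $A$ and not only on $\tau$.

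An imaginary part comparable in total size to a single entry of $S$ is therefore visible in the spectrum. Real perturbations behave very differently. A real spike of rank one cannot be detected consistently from the eigenvalues while its size remains below a fixed fraction of the phase transition threshold $\sqrt{n/2}$ (Johnstone and Onatski, 2020).

Physicists measure the violation by $\Lambda$, its mean squared matrix element divided by the squared mean spacing. At the center of the spectrum $\Lambda\approx2\Vert A\Vert^2/(\pi^2n)$, so our boundary is $\Lambda\asymp n^{-1}$. For comparison, an average of a fixed smooth function of the unfolded spacings heuristically moves by order $\Lambda$ and has sampling error of order $n^{-1/2}$. It should thus require $\Lambda\gtrsim n^{-1/2}$. We do not use this heuristic below.

The main technical step is an exact formula for the likelihood ratio. It extends the Pfaffian formula of Pandey and Mehta (1983), which also comes from the HCIZ integral, from Gaussian to deterministic $A$. Passing from an integral over a compact group to a power envelope by way of Le Cam's lemmas follows Onatski et al (2013). The Poisson limit of the smallest GOE gaps, and a partition function identity that we need, are due to Feng et al (2019).

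Section 2 relates the likelihood ratio to an integral over the unitary group, and Section 3 evaluates that integral. Section 4 gives the resulting exact formula. Section 5 contains the asymptotic results, and Section 6 concludes. The proofs are collected in the Appendix.

\section{Likelihood ratios}

Let $P_A$ be the law of $\lambda=(\lambda_1,\dots,\lambda_n)$, and let $\E_A$ be the corresponding expectation. The density of $P_0$ is proportional to $\Delta(x)e^{-|x|^2/2}$ on $x_1<\dots<x_n$, where $\Delta(x)=\prod_{i<k}(x_k-x_i)$. We seek $L(A;\lambda)=\dd P_A/\dd P_0$.

The law of $S+\ii A$ has no density on the Hermitian matrices, so we first average over $A$. Call a function $\varphi$ of an antisymmetric matrix a \textit{test function} if it is smooth, compactly supported, and invariant under orthogonal conjugation. For a complex matrix $H$, let $\operatorname{Im}H$ denote its entrywise imaginary part, and let $(\dd U)$ be the Haar probability measure on the unitary group $\mathcal U(n)$. Define
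\[
I_\varphi(x)=\Delta(x)\int_{\mathcal U(n)}\varphi\left(\operatorname{Im}UXU^*\right)(\dd U),\qquad X=\mathrm{diag}(x_1,\dots,x_n).
\]
Below, $\gamma_n$ denotes a non-zero constant that depends only on $n$ and may change from line to line.

\begin{proposition}
For any test function $\varphi$ and any bounded continuous $f$,
\[
\int\varphi(A)\,e^{-\Vert A\Vert^2/2}\,\E_Af(\lambda)\,\dd A=\gamma_n\E_0\left[f(\lambda)I_\varphi(\lambda)\right].
\]
\end{proposition}

\section{Matching representation for $I_\varphi$}

A \textit{matching} $M$ is a set of disjoint pairs $i_1<k_1,\dots,i_r<k_r$ from $\{1,\dots,n\}$. Its size is $|M|=r\le m$, where $m=\lfloor n/2\rfloor$. Let $\sgn M$ be the sign of the permutation that lists $i_1,k_1,\dots,i_r,k_r$ and then the unmatched indices in increasing order. Given $x$, put $d_j=n(x_{k_j}-x_{i_j})$.

Let $O$ be a Haar orthogonal matrix, and define
\[
W=O'AO,\qquad \xi_j=2n\left|W_{2j-1,2j}\right|,\quad j=1,\dots,m.
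\]
The $\xi_j$ are exchangeable. Hence the function
\[
\Psi_A(x)=\sum_{|M|=m}\sgn M\;\Pr\left(\xi_1\le d_1,\dots,\xi_m\le d_m\right)
\]
does not depend on how the pairs of each $M$ are numbered.

\begin{lemma}
For any test function $\varphi$ and any $x_1<\dots<x_n$,
\[
I_\varphi(x)=\gamma_n\int\varphi(A)\Psi_A(x)\,\dd A.
\]
\end{lemma}

\section{Likelihood ratios as sums over matchings}

Proposition 1 and Lemma 1 determine the likelihood ratio for every $A$.

\begin{proposition}
The law $P_A$ is absolutely continuous with respect to $P_0$, and $L(A;\lambda)=e^{\Vert A\Vert^2/2}\Psi_A(\lambda)$. Moreover,
\begin{equation}\label{expansion}
\Psi_A(x)=\sum_{M}(-1)^{|M|}\sgn M\;\Pr\left(\xi_j>d_j\text{ for }j=1,\dots,|M|\right),
\end{equation}
where the sum runs over matchings of all sizes, and the empty matching contributes $1$.
\end{proposition}

For example, if $n=2$ and $A_{12}=a$, then $L=e^{a^2}\mathbf 1\{\lambda_2-\lambda_1\ge2|a|\}$, as a direct calculation confirms. For large $n$, the advantage of (\ref{expansion}) is that only pairs of very close eigenvalues contribute to it.

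\section{Asymptotic analysis}

We need two lemmas. The first describes the variables $\xi_j$.

\begin{lemma}
Let $n\ge4$ and $A\ne0$.

(i) For all $k\le m$ and $s_1,\dots,s_k\ge0$,
\[
\Pr(\xi_1>s_1,\dots,\xi_k>s_k)\le\prod_{j=1}^k3e^{-s_j/(16\Vert A\Vert)}.
\]
Also, $1-F_A(s)\le3e^{-s/(16\Vert A\Vert)}$ for $s\ge0$.

(ii) On $[0,\infty)$, the function $F_A$ is concave and has slope at most $1/\Vert A\Vert$. Further, $F_A(0)=0$ and $\frac14\int_0^\infty(1-F_A(u))u\,\dd u=\Vert A\Vert^2/2$.

(iii) For fixed $k$, as $n\to\infty$,
\[
\sup_{A\ne0}\ \sup_{s_1,\dots,s_k}\Big|\Pr(\xi_1\le s_1,\dots,\xi_k\le s_k)-\prod_{j=1}^kF_A(s_j)\Big|\to0.
\]
\end{lemma}

The second lemma describes close eigenvalues under the null. Its part (iii) is Theorem 1 of Feng et al (2019).

\begin{lemma}
(i) For any measurable $h\ge0$,
\[
\E_0\sum_{i<k}h\left(n(\lambda_k-\lambda_i)\right)\le\frac14\int_0^\infty h(u)u\,\dd u.
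\]

(ii) The $P_0$-probability that some interval of length $\delta$ contains three eigenvalues is at most $Cn^{9/2}\delta^5$, where $C$ is an absolute constant.

(iii) Under $P_0$, the point process $\{u_i\}$ converges in distribution to a Poisson process $\Pi$ on $[0,\infty)$ with intensity $\frac14u\,\dd u$.
\end{lemma}

Our first theorem shows that the smallest spacings carry all the information in the spectrum.

\begin{theorem}
For every $R<\infty$, with $\tilde L$ given by (\ref{main}),
\[
\lim_{n\to\infty}\ \sup_{\Vert A\Vert\le R}\E_0\left|L(A;\lambda)-\tilde L(A;\lambda)\right|=0.
\]
If $\Vert A_n\Vert\to0$, the total variation distance between $P_{A_n}$ and $P_0$ tends to zero.
\end{theorem}

To describe the limits, let $\pm\ii a_{n1},\pm\ii a_{n2},\dots$ be the non-zero eigenvalues of $A_n$, with $a_{n1}\ge a_{n2}\ge\dots>0$, and extend this sequence by zeros. Suppose that
\begin{equation}\label{regime}
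\Vert A_n\Vert^2\to\tau\in(0,\infty)\quad\text{and}\quad a_{nj}\to a_j\ \text{ for each }j.
\end{equation}
Any sequence with bounded norms has a subsequence that either satisfies (\ref{regime}) or tends to zero in norm. Let $F$ be the distribution function of $|Y|$, where
\begin{equation}\label{cf}
\E e^{\ii tY}=\exp\Big\{-2\Big(\tau-2\sum_ja_j^2\Big)t^2\Big\}\prod_j\frac1{1+4a_j^2t^2}.
\end{equation}
Define $\mathcal L=e^{\tau/2}\prod_{u\in\Pi}F(u)$.

\begin{theorem}
Assume (\ref{regime}), and fix $\alpha\in(0,1)$.

(i) Under $P_0$, $L(A_n;\lambda)$ converges in distribution to $\mathcal L$, and
\begin{equation}\label{mellin}
\E\mathcal L^z=\exp\Big\{\frac{z\tau}2-\frac14\int_0^\infty\left(1-F(u)^z\right)u\,\dd u\Big\},\qquad z>0.
\end{equation}
The laws $P_{A_n}$ and $P_0$ are mutually contiguous. Under $P_{A_n}$, the process $\{u_i\}$ converges to a Poisson process with intensity $\frac14F(u)u\,\dd u$.

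(ii) Let $c_\alpha$ satisfy $\Pr(\mathcal L>c_\alpha)=\alpha$. Among all tests based on $\lambda$ with asymptotic size at most $\alpha$, the highest asymptotic power is
\[
\beta(\alpha)=\E\left[\mathcal L\,\mathbf 1\{\mathcal L>c_\alpha\}\right].
\]
It is attained by rejecting when $\tilde L(A_n;\lambda)>c_\alpha$.

(iii) The least possible sum of the two error probabilities converges to $\E\min\{1,\mathcal L\}$, and
\[
e^{-\tau/2}\le\E\min\{1,\mathcal L\}\le e^{-\tau/240}.
\]
\end{theorem}

Two cases are of particular interest. If $A_n$ has rank two, then $F(u)=1-e^{-u/\sqrt{2\tau}}$. If $a_{n1}\to0$, then $F(u)=\mathrm{erf}(u/\sqrt{8\tau})$. The second case covers the model of Pandey and Mehta (1983), in which the entries of $A_n$ above the diagonal are i.i.d.\ $N(0,\tau/n^2)$. Indeed, these matrices satisfy (\ref{regime}) with $a_1=0$ in probability, and Theorem 1 is uniform in $A$. By (\ref{mellin}), $\E\mathcal L^2$ equals $e^{\tau/8}$ in the first case and $e^{(1/2-1/\pi)\tau}$ in the second. Thus the norm of the violation does not by itself determine the limiting experiment.

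A simple test that requires no knowledge of $A$ rejects when the smallest spacing is too large, namely when
\begin{equation}\label{mingap}
\min_iu_i>s_\alpha=\sqrt{8\ln(1/\alpha)}.
\end{equation}
By Lemma 3(iii), its asymptotic size is $\alpha$. By Theorem 2(i), its asymptotic power is $\exp\{-\frac14\int_0^{s_\alpha}F(u)u\,\dd u\}$. For large $\tau$, its probability of missing the violation is of order $\tau^{-1/2}$, whereas that of the optimal test decays exponentially in $\tau$. Nevertheless, it becomes consistent as soon as the boundary is crossed.

\begin{theorem}
If $\Vert A_n\Vert\to\infty$ and $\Vert A_n\Vert^2\le n^{1/12}$, then $P_{A_n}(\min_iu_i\le s)\to0$ for every fixed $s>0$. In particular, the power of the test (\ref{mingap}) tends to one.
\end{theorem}

The upper restriction in Theorem 3 comes from a perturbation argument. When $\Vert A_n\Vert^2/n\to\infty$, a consistent test is provided by $\sum_i\lambda_i^2=\tr S^2+\Vert A_n\Vert^2$, because $\tr S^2$ has standard deviation of order $n$. We expect consistency between these two ranges as well, but we have not proved it. That region lies far above the detection boundary and plays no role in Theorems 1 and 2.

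\section{Conclusion}

We have located the boundary for detecting broken time-reversal symmetry from one GOE spectrum, and have found the limiting experiment on that boundary. A weak violation acts on the spectrum, asymptotically in total variation, by penalizing each very small spacing independently. The penalty is the distribution function of a suitably scaled random matrix element of the violation. This gives the power envelope and an optimal test.

The optimal test uses spacings that are about $\sqrt n$ times smaller than the typical one. Finding the envelope when levels are measured with error, and extending it to non-Gaussian Hamiltonians, are natural next problems.

\section{Appendix}

\textsc{Proof of Proposition 1.} For $H=S+\ii A$ we have $\tr H^2=\tr S^2+\Vert A\Vert^2$. Hence the left-hand side equals
\[
\gamma_n\int f(\lambda(H))\,\varphi(\operatorname{Im}H)\,e^{-\tr H^2/2}\,\dd H,
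\]
with the integral taken over all Hermitian matrices. The substitution $H=UXU^*$ has Jacobian proportional to $\Delta(x)^2$. One factor $\Delta(x)$ belongs to the density of $P_0$, and the other to $I_\varphi$. $\square$\medskip

\textsc{Proof of Lemma 1.} Put $\langle A,Y\rangle=\sum_{j,k}A_{jk}Y_{jk}$ and $\hat\varphi(Y)=\int\varphi(A)e^{-\ii\langle A,Y\rangle}\dd A$. This is an invariant Schwartz function on the antisymmetric matrices. For Hermitian $H$, we have $\langle\operatorname{Im}H,Y\rangle=\tr(H\cdot\ii Y)$. Fourier inversion gives
\begin{equation}\label{fourier}
I_\varphi(x)=\gamma_n\Delta(x)\int\hat\varphi(Y)\int_{\mathcal U(n)}e^{\ii\tr(UXU^*\cdot\ii Y)}(\dd U)\,\dd Y.
\end{equation}

Let $Y(y)$ be the antisymmetric matrix whose only non-zero entries above the diagonal are $y_j$ at the positions $(2j-1,2j)$. By Weyl's integration formula, we may replace $Y$ by $Y(y)$ and $\dd Y$ by $\gamma_nJ(y)\dd y$. Here $J(y)=\prod_{j<k}(y_j^2-y_k^2)^2$ for even $n$, with an additional factor $\prod_jy_j^2$ for odd $n$.

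The vector $b$ of eigenvalues of $\ii Y(y)$ consists of $\pm y_1,\dots,\pm y_m$, together with $0$ if $n$ is odd. The HCIZ formula (Harish-Chandra, 1957; Itzykson and Zuber, 1980) states that the inner integral in (\ref{fourier}) equals
\[
\gamma_n\frac{\det\left(e^{\ii x_kb_l}\right)_{k,l}}{\Delta(x)\Delta(b)}.
\]
For either parity of $n$, $\Delta(b)=\pm J(y)\prod_j2y_j$. Therefore,
\[
I_\varphi(x)=\gamma_n\int_{\mathbb R^m}\hat\varphi(Y(y))\,\frac{\det\left(e^{\ii x_kb_l}\right)}{y_1\cdots y_m}\,\dd y.
\]

Expand the determinant along the pairs of columns that correspond to $\pm y_j$. The $2\times2$ minor in rows $i<k$ is a constant multiple of $\sin((x_k-x_i)y_j)$, and the remaining column, if present, consists of ones. Since $\hat\varphi(Y(y))$ is symmetric in the $y_j$, we get
\[
I_\varphi(x)=\gamma_n\sum_{|M|=m}\sgn M\int_{\mathbb R^m}\hat\varphi(Y(y))\prod_{j=1}^m\frac{\sin(d_jy_j/n)}{y_j}\,\dd y.
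\]
Now $\langle A,Y(y)\rangle=2\sum_jy_jA_{2j-1,2j}$. Thus $\hat\varphi(Y(y))$ is the Fourier transform of the image of $\varphi(A)\dd A$ under $A\mapsto(2A_{2j-1,2j})_j$, and this image has a smooth compactly supported density. Also, $\sin(dy)/y=\frac12\int_{-d}^de^{\ii vy}\dd v$. By Fourier inversion, the integral attached to $M$ equals
\[
\pi^m\int\varphi(A)\prod_{j=1}^m\mathbf 1\left\{2n|A_{2j-1,2j}|\le d_j\right\}\dd A.
\]
Since $\varphi$ is invariant, we may replace $A$ by $O'AO$ inside the indicators and average over $O$. $\square$\medskip

\textsc{Proof of Proposition 2.} We use the identity
\begin{equation}\label{signs}
\sum_{|M|=m}\sgn M=1.
\end{equation}
For even $n$, the left side is the Pfaffian of the antisymmetric matrix with ones above the diagonal. The odd case follows by adjoining an index $n+1$.

Fix a bounded continuous $f$. The functions $e^{-\Vert A\Vert^2/2}\E_Af$ and $\E_0[f\Psi_A]$ are invariant under orthogonal conjugation of $A$, and they are continuous in $A$ by dominated convergence. By Proposition 1 and Lemma 1, their integrals against every test function agree up to a factor $\gamma_n$. Hence
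\[
e^{-\Vert A\Vert^2/2}\E_Af=\gamma_n\E_0[f\Psi_A]\qquad\text{for all }A.
\]
By (\ref{signs}), $\Psi_0=1$, so $\gamma_n=1$.

To obtain (\ref{expansion}), substitute $\mathbf 1\{\xi_j\le d_j\}=1-\mathbf 1\{\xi_j>d_j\}$ in the definition of $\Psi_A$ and expand. Group the terms according to the matching $M'$ formed by the pairs that receive the factor $-\mathbf 1\{\xi_j>d_j\}$. By exchangeability, the resulting probability depends only on $M'$. By (\ref{signs}), applied to the indices not covered by $M'$, the signs of the completions of $M'$ sum to $\sgn M'$. $\square$\medskip

\textsc{Proof of Lemma 2.} (i) Let $G$ be an $n\times n$ matrix with i.i.d.\ standard Gaussian entries. In its polar decomposition $G=OP$, the factor $O$ is Haar distributed and independent of $P$. The map $B\mapsto\E[PBP]$ on antisymmetric matrices is self-adjoint and commutes with the irreducible action of the orthogonal group. It is therefore multiplication by a scalar $\kappa$, and taking its trace gives
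\[
\kappa=\frac{\E[(\tr P)^2-\tr P^2]}{n(n-1)}.
\]
Since $\E\tr P^2=n^2$ and $\E\tr P^4=n^2(2n+1)$, H\"older's inequality yields $\E\tr P\ge n^2/\sqrt{2n+1}$. Consequently,
\[
\kappa\ge\frac{n(n^2-2n-1)}{(2n+1)(n-1)}\ge\frac n4\qquad\text{for }n\ge4.
\]

We have $\kappa W=\E[G'AG\,|\,O]$. Put $t=1/(16\Vert A\Vert)$ and $\rho=2tn/\kappa\le1/(2\Vert A\Vert)$. The joint law of the $W_{2j-1,2j}$ is unchanged when any of their signs is reversed. Using this fact and then Jensen's inequality, we find
\[
\E e^{t(\xi_1+\dots+\xi_k)}\le2^k\,\E\exp\Big\{2tn\sum_{j\le k}W_{2j-1,2j}\Big\}\le\left(2\E e^{\rho g'A\tilde g}\right)^k.
\]
Further,
\[
\E e^{\rho g'A\tilde g}=\det(I-\rho^2A'A)^{-1/2}\le(1-\rho^2\Vert A\Vert^2)^{-1/2}\le2/\sqrt3.
\]
Markov's inequality gives the first bound. The bound on $1-F_A$ follows from the last display with $\rho=2t$.

(ii) If $\pm\ii a_j$ are the non-zero eigenvalues of $A$, then
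\begin{equation}\label{cfA}
\E e^{2\ii tg'A\tilde g}=\prod_j(1+4a_j^2t^2)^{-1}.
\end{equation}
Thus $2g'A\tilde g$ is a sum of independent Laplace variables, with total variance $4\Vert A\Vert^2$. Its density is symmetric and log-concave, and a log-concave density is bounded by the reciprocal of its standard deviation. This gives the concavity and the bound on the slope. The integral in (ii) is one eighth of the variance.

(iii) By homogeneity, we may assume $\Vert A\Vert=1$. Construct the first $2k$ columns of $O$ by Gram--Schmidt orthogonalization of independent standard Gaussian vectors $g_1,\dots,g_{2k}$. The $l$-th column is $n^{-1/2}\sum_{l'\le l}c_{ll'}g_{l'}$, where the $c_{ll'}$ do not depend on $A$ and $c_{ll'}\to\delta_{ll'}$ in probability. Since $\E(g_l'Ag_{l'})^2\le1$, it follows that
\[
\xi_j-2|g_{2j-1}'Ag_{2j}|\to0
\]
in probability, uniformly in $A$. The subtracted variables are independent and have the distribution function $F_A$, whose slope is at most one. This proves the claim. $\square$\medskip

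\textsc{Proof of Lemma 3.} (i) Put $\dd\nu(z)=|\Delta(z)|e^{-|z|^2/2}\dd z$ on $\mathbb R^{n-2}$, and define
\[
p(y,\tilde y)=e^{-(y^2+\tilde y^2)/2}\int\prod_{l=1}^{n-2}|y-z_l||\tilde y-z_l|\,\dd\nu(z).
\]
Let $G_n=\int_{\mathbb R^n}|\Delta(x)|e^{-|x|^2/2}\dd x$. Feng et al (2019, Lemma 1 with $k=1$) prove that $\int p(y,y)\,\dd y=G_n/4$. The expectation in (i) equals
\[
\binom n2G_n^{-1}\iint h(n|y-\tilde y|)\,|y-\tilde y|\,p(y,\tilde y)\,\dd y\,\dd\tilde y.
\]
By the inequality of arithmetic and geometric means, $p(y,\tilde y)\le\frac12(p(y,y)+p(\tilde y,\tilde y))$. The expectation is therefore at most $\binom n2\frac1{2n^2}\int_0^\infty h(u)u\,\dd u$, which proves (i).

(ii) Let $\phi_k$ be the orthonormal Hermite functions, and let $K_n(y,\tilde y)=\sum_{k<n}\phi_k(y)\phi_k(\tilde y)$. Mehler's formula with $r=1-1/n$ gives
\[
K_n(y,y)\le r^{-n}\left(\pi(1-r^2)\right)^{-1/2}\le C\sqrt n.
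\]
Applying $\sqrt2\,\phi_k'=\sqrt k\,\phi_{k-1}-\sqrt{k+1}\,\phi_{k+1}$ twice, we get $\sum_{k<n}\phi_k''(y)^2\le Cn^{5/2}$. Hence $|\partial_y^2K_n(y,\tilde y)|\le Cn^{3/2}$ by the Cauchy--Schwarz inequality. Every $\Phi$ in the span of $\phi_0,\dots,\phi_{n-1}$ therefore satisfies
\[
\Vert\Phi''\Vert_\infty\le Cn^{3/2}\Vert\Phi\Vert_1.
\]

Label the eigenvalues $y_1,\dots,y_n$ in random order. Given the others, $y_3$ has density $|\Phi|/\Vert\Phi\Vert_1$, where $\Phi(y)=e^{-y^2/2}\prod_{l\ne3}(y-y_l)$ belongs to this span. Since $\Phi$ vanishes at $y_1$ and $y_2$,
\[
|\Phi(y)|\le Cn^{3/2}|y-y_1||y-y_2|\,\Vert\Phi\Vert_1.
\]
So, when $|y_1-y_2|\le\delta$, the conditional probability that $|y_3-y_1|\le\delta$ is at most $Cn^{3/2}\delta^3$. By (i), the expected number of pairs at distance at most $\delta$ is at most $n^2\delta^2/8$. There are fewer than $n$ choices of the third label, and (ii) follows. $\square$\medskip

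\textsc{Proof of Theorem 1.} It suffices to consider an arbitrary sequence $A=A_n\ne0$ with $\Vert A_n\Vert\le R$. We may pass to a subsequence along which either (\ref{regime}) holds or $\Vert A_n\Vert\to0$. Throughout this proof, $\lambda$ has law $P_0$.

Put $v_{ik}=n(\lambda_k-\lambda_i)$ and $q_{ik}=3e^{-v_{ik}/(16R)}$. For $K>0$, define
\[
Z=\sum_{i<k}q_{ik},\qquad Z_K=\sum_{i<k}q_{ik}\mathbf 1\{v_{ik}>K\}.
\]
By Lemma 3(i), $\sup_n\E_0Z<\infty$, and $\sup_n\E_0Z_K\to0$ as $K\to\infty$. By Lemma 2(i), the term of (\ref{expansion}) indexed by $M$ is at most $\prod_{(i,k)\in M}q_{ik}$ in absolute value. The matchings that contain a pair with $v_{ik}>K$ therefore contribute at most
\[
Z_K\prod_{i<k}(1+q_{ik})\le Z_Ke^Z.
\]

Now fix $K$. By Lemma 3(ii), with probability tending to one no interval of length $2K/n$ contains three eigenvalues. On that event, the pairs with $v_{ik}\le K$ are disjoint pairs of neighbors, say $(i_j,i_j+1)$ for $j=1,\dots,N$. Every subset of them is a matching with sign $+1$. By exchangeability and inclusion--exclusion, these matchings contribute exactly
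\[
\Pr\left(\xi_1\le u_{i_1},\dots,\xi_N\le u_{i_N}\right),
\]
where the probability refers to the $\xi_j$ alone. Since $\E_0N\le K^2/8$, Lemma 2(iii) shows that this differs from $\prod_{u_i\le K}F_A(u_i)$ by $o_P(1)$. Finally, by Lemma 2(i),
\begin{equation}\label{tail}
1-Z_K\le\prod_{u_i>K}F_A(u_i)\le1.
\end{equation}
Letting first $n$ and then $K$ tend to infinity, we conclude that $L-\tilde L\to0$ in probability.

Next we show that $\E_0\tilde L\to1$. If $\Vert A_n\Vert\to0$, then Lemmas 2(ii) and 3(i) give
\[
\E_0\Big[1-\prod_iF_A(u_i)\Big]\le\E_0\sum_i(1-F_A(u_i))\le\Vert A_n\Vert^2/2,
\]
so $\tilde L\to1$ in $L^1$.

Suppose instead that (\ref{regime}) holds. In (\ref{cfA}), the factors with $j\le J$ converge. For $j>J$ we have $a_{nj}^2\le R^2/(2J)$, so for fixed $t$ the logarithm of the product of the remaining factors is $-4t^2\sum_{j>J}a_{nj}^2+O(1/J)$. Hence (\ref{cfA}) converges to (\ref{cf}). By Lemma 2(i) and (ii), $F_{A_n}\to F$ uniformly, $F$ is concave with $F(u)\le u/\sqrt\tau$, and
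\begin{equation}\label{mass}
\frac14\int_0^\infty(1-F(u))u\,\dd u=\frac\tau2.
\end{equation}
Lemma 3(iii) and (\ref{tail}) now give the joint convergence in distribution
\begin{equation}\label{joint}
\left(\{u_i\},\tilde L\right)\to\left(\Pi,\mathcal L\right).
\end{equation}
The exponential formula for Poisson processes gives (\ref{mellin}), and by (\ref{mass}), $\E\mathcal L=1$. As $\tilde L\le e^{R^2/2}$, we obtain $\E_0\tilde L\to1$.

In both cases, because $\E_0L=1$,
\[
\E_0|L-\tilde L|=2\E_0(\tilde L-L)_++1-\E_0\tilde L.
\]
The right side tends to zero, since $(\tilde L-L)_+$ is bounded by $e^{R^2/2}$ and tends to zero in probability. When $\Vert A_n\Vert\to0$, we have also shown that $\E_0|L-1|\to0$. $\square$\medskip

\textsc{Proof of Theorem 2.} (i) By Theorem 1, (\ref{joint}) remains true with $L$ in place of $\tilde L$. Concavity of $F$ implies $F(u)>0$ for $u>0$. By (\ref{mass}), $\sum_{u\in\Pi}(1-F(u))<\infty$ almost surely. Hence $\mathcal L>0$ almost surely. Together with $\E\mathcal L=1$, this gives mutual contiguity by Le Cam's first lemma. By Le Cam's third lemma, the limiting law of $\{u_i\}$ under the alternative has density $\mathcal L$ with respect to the law of $\Pi$ (for both lemmas, see van der Vaart, 1998, Chapter 6). This is the law of the Poisson process with intensity $\frac14F(u)u\,\dd u$.

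(ii) The variable $Y$ in (\ref{cf}) has a non-degenerate Gaussian or Laplace component, so $F(u)<1$ for all $u$. Thus $\ln\mathcal L$ is infinitely divisible with an infinite L\'evy measure, and it has no atoms. In particular, $c_\alpha$ exists. For any tests $0\le T_n\le1$,
\[
\E_{A_n}T_n\le\E_0(L-c_\alpha)_++c_\alpha\E_0T_n.
\]
If $\limsup\E_0T_n\le\alpha$, the upper limit of the right side is at most $\E(\mathcal L-c_\alpha)_++c_\alpha\alpha=\beta(\alpha)$. By Theorem 1 and (\ref{joint}), the test $\mathbf 1\{\tilde L>c_\alpha\}$ has asymptotic size $\alpha$ and asymptotic power $\beta(\alpha)$.

(iii) The least sum of the error probabilities is $\E_0\min\{1,L\}$, which converges to $\E\min\{1,\mathcal L\}$. Since $\mathcal L\le e^{\tau/2}$, this limit is at least $e^{-\tau/2}\E\mathcal L=e^{-\tau/2}$. By (\ref{mellin}) and (\ref{mass}), it is at most
\[
\E\mathcal L^{1/2}=\exp\Big\{-\frac18\int_0^\infty\Big(1-\sqrt{F(u)}\Big)^2u\,\dd u\Big\}.
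\]
As $F(u)\le u/\sqrt\tau$, the integral is at least $\tau\int_0^1(1-\sqrt v)^2v\,\dd v=\tau/30$.

We also record that $F(4\sqrt\tau)\ge3/4$ by Chebyshev's inequality. By concavity,
\[
\frac{3u}{16\sqrt\tau}\le F(u)\le\frac u{\sqrt\tau}\qquad\text{for }u\le4\sqrt\tau.
\]
This justifies the order $\tau^{-1/2}$ stated after (\ref{mingap}). $\square$\medskip

\textsc{Proof of Theorem 3.} Write $S=OXO'$, where $X=\mathrm{diag}(x_1,\dots,x_n)$ contains the ordered eigenvalues of $S$, and $O$ is Haar distributed and independent of $X$. Then $S+\ii A_n$ has the same spectrum as $H=X+\ii W$. Put
\[
\eta=n^{-10/11},\qquad w=24\Vert A_n\Vert n^{-1}\ln n,\qquad\delta=s/n.
\]
Each $2n|W_{kl}|$ with $k\ne l$ has the law of $\xi_1$. By Lemmas 2(i) and 3(ii), with probability tending to one, $\max|W_{kl}|\le w$ and no interval of length $2\eta$ contains three of the $x_k$. We work on this event.

For any real $E$, the set $I=\{k:|x_k-E|\le\eta\}$ has at most two elements. Dividing the rest of the line into intervals of length $\eta$, we get
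\[
\sum_{k\notin I}|x_k-E|^{-1}\le\sigma:=4\eta^{-1}(1+\ln n).
\]
The assumption $\Vert A_n\Vert^2\le n^{1/12}$ implies that $w\sigma\to0$ and $nw^2\sigma\to0$.

Suppose that $H$ has two eigenvalues in $[E,E+\delta]$. Let $\psi$ be a unit eigenvector for one of them, say $\tilde E$. For $k\notin I$ and large $n$, we have $|x_k-\tilde E|\ge|x_k-E|/2$. The equations
\[
(x_k-\tilde E)\psi_k=-\ii\sum_lW_{kl}\psi_l
\]
then give $\Vert\psi_{I^c}\Vert_1\le2w\sigma\Vert\psi\Vert_1$. Since $\Vert\psi_I\Vert_1\le\sqrt2$, it follows that $\Vert\psi_{I^c}\Vert_1=O(w\sigma)=o(1)$. Let $H_I$ be the principal submatrix of $H$ indexed by $I$. The same equations for $k\in I$ give
\[
\Vert(H_I-E)\psi_I\Vert_2\le\delta+O(w^2\sigma)=\delta(1+o(1)).
\]

Apply these estimates to two orthonormal eigenvectors. Their restrictions to $I$ are orthonormal up to $o(1)$. Hence $I=\{i,i+1\}$ for some $i$, and the operator norm of $H_I-E$ is at most $2\delta$ for large $n$. In particular, $x_{i+1}-x_i\le4\delta$ and $|W_{i,i+1}|\le2\delta$.

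By Lemma 3(i), the expected number of $i$ with $x_{i+1}-x_i\le4\delta$ is at most $2s^2$. Using the independence of $W$ and $X$, and then Lemma 2(ii) and (iii), we obtain
\[
P_{A_n}\Big(\min_iu_i\le s\Big)\le2s^2\Pr(\xi_1\le4s)+o(1)\le\frac{8s^3}{\Vert A_n\Vert}+o(1)\to0.\qquad\square
\]

\end{document}
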